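\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{On sharp Sobolev estimates for mass transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nabla\Phi$ be the optimal transportation of a measure $\mu$ with finite Fisher information $\I_\mu$ onto $\nu=e^{-W}dy$. If $D^2W\ge K\ge0$ and $\nu$ is supported in a ball of radius $R$, we prove that $\I_\mu\ge\lambda(K,R)\int\|D^2\Phi\|_{HS}^2\,d\mu$, where $\lambda(K,R)>K$ is the spectral gap of the weight $e^{-Kt^2/2}$ on $[-R,R]$. The constant is optimal for all $K$ and $R$ and in every dimension. We also prove $\int(\Delta\Phi)^2d\mu\le R^2\I_\mu$, with the best dimension-free constant, and obtain dimension-free estimates for targets which are not log-concave.
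\end{abstract}

\maketitle

\section{Introduction}

Consider probability measures $\mu=e^{-V}dx$ and $\nu=e^{-W}dy$ on $\R^d$ with finite second moments. Denote by $T=\nabla\Phi$, with $\Phi$ convex, the optimal transportation of $\mu$ onto $\nu$ (see \cite{Vill}). Kolesnikov \cite{K} showed that $D^2W\ge K\cdot\Id$, $K>0$, implies
\begin{equation}\label{kol}
\I_\mu:=\int|\nabla V|^2\,d\mu\ge K\int\|D^2\Phi\|_{HS}^2\,d\mu .
\end{equation}
The source is arbitrary here, but the assumption on the target is restrictive. It excludes the uniform measure on a convex body, as well as every measure with two modes.

Let $\lambda(K,R)$ be the first non-zero Neumann eigenvalue of $-\varphi''+Kt\varphi'$ on $(-R,R)$. Assuming that $D^2W\ge K\cdot\Id$ with $K\ge0$ and that $\nu$ is supported in a ball of radius $R$, we prove
\begin{equation}\label{main}
\I_\mu\ge\lambda(K,R)\int\|D^2\Phi\|_{HS}^2\,d\mu .
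\end{equation}
The constant cannot be improved for any $K$, $R$, $d$. It exceeds $K$ and tends to $K$ as $R\to\infty$. For $K=0$ it equals the Payne--Weinberger constant $\pi^2/(4R^2)$ \cite{PW}. In particular, for the uniform measure on any centrally symmetric convex body of diameter $D$ the best constant in
\begin{equation}\label{best}
\int\|D^2\Phi\|_{HS}^2\,d\mu\le C\,\I_\mu\quad\text{for all }\mu
\end{equation}
is exactly $D^2/\pi^2$.

In Section 5 we replace the Hilbert--Schmidt norm by the larger trace norm. For every log-concave $\nu$ supported in a ball of radius $R$,
\begin{equation}\label{trace}
\int(\Delta\Phi)^2\,d\mu\le R^2\,\I_\mu .
\end{equation}
Thus the elementary bound $\int\Delta\Phi\,d\mu\le R\,\I_\mu^{1/2}$ remains true in $L^2(\mu)$ with the same constant.

In Section 6 we drop the convexity of $W$. Inequality \eqref{best} holds with a dimension-free constant when a uniformly convex potential is perturbed by an arbitrary compactly supported Lipschitz function. This covers positive Lipschitz densities on convex bodies and potentials which are uniformly convex only at infinity. Section 7 contains the lower bounds. They also show that the support of $\nu$ has to be convex, and that log-concavity alone does not imply \eqref{best}.

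Let us compare these statements with earlier work. Inequality \eqref{kol} was extended to the Wiener space in \cite{BK}, and local Besov estimates for compactly supported log-concave targets were obtained in \cite{KT}. The closest result we know is due to Letrouit and Manole \cite{LM} (see also \cite{Ruan}). They prove Lipschitz stability of Brenier potentials through a coercivity estimate for the linearized Monge--Amp\`ere operator. For a log-concave measure in a ball, the dual of that estimate, applied to $\Phi_{x_i}$, formally gives \eqref{best} with $C=4R^2$. This is $\pi^2$ times the optimal value.

Pointwise bounds for $D^2\Phi$ go back to Caffarelli \cite{Caf}. They are known for perturbed potentials \cite{CFJ,G2}, and Gw\'o\'zd\'z \cite{G1} obtained them for compactly supported semi-log-concave targets, with sharp constants when $\mu$ is Gaussian. A pointwise bound for $\Delta\Phi$ is proved in \cite{DS}. These results require one-sided bounds on second derivatives of $V$ (up to a Lipschitz perturbation in \cite{G2}), and they do not apply to a general source of finite Fisher information.

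We start from the integration by parts of \cite{K} and insert a matrix weight, in the spirit of the twisted Bochner formulas of complex analysis \cite{DF}. Bochner-type formulas also underlie \cite{LM}. The sharp constants come from combining this weight with a second identity, which uses the symmetry of $D^3\Phi$. The eigenvalue $\lambda(K,R)$ is the classical model for spectral gap comparison \cite{BQ}.

Two questions are left open. We do not know whether $R$ in \eqref{main} can be replaced by half the diameter of the support; for $K=0$ the loss is at most a factor $2$, by Jung's theorem. For $K<0$ we find the optimal exponential order of the constant, but not its exact value.

\section{Heuristic proof}

This section explains the value of the constant and is not used later. Let $d=1$, $m=e^{-W}$ and $\sigma=T'\circ T^{-1}$. The density of $\mu$ is $(\sigma m)\circ T$, hence
$$
\int (T')^2\,d\mu=\int\sigma^2m\,dy,\qquad \I_\mu=\int\frac{((\sigma m)')^2}{m}\,dy .
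$$
So in dimension one \eqref{best} is the dual form of the Poincar\'e inequality for $\nu$. In higher dimensions, a source which is much thinner in one direction than in the others is transported almost line by line. The constant must therefore serve all conditional measures of $\nu$ on lines, and one expects the worst of them to be $e^{-Kt^2/2}dt$ on a diameter of the ball.

This picture describes only Hessians of rank one. To treat the general case, we add to $|\nabla V|^2$ expressions of zero integral, chosen so that the sum dominates $\lambda\|D^2\Phi\|_{HS}^2$ at every point. They are dictated by the one-dimensional extremal in the radial direction, and the work lies in choosing them in the tangential directions.

\section{Integration by parts}

We always assume that $\rho=e^{-V}$ satisfies $\I_\mu=4\int|\nabla\sqrt\rho|^2dx<\infty$. As in \cite{K}, the Hessian $D^2\Phi=(\Phi_{kl})$ is defined by
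\begin{equation}\label{sob}
\int\Phi_{kl}\,\psi\,d\mu=-\int\Phi_k\,\partial_l(\psi\rho)\,dx,\qquad\psi\in C_c^\infty(\R^d).
\end{equation}
Each of our estimates includes the assertion that it exists in $L^2(\mu)$. A lower semicontinuous $W:\R^d\to\R\cup\{+\infty\}$ is called $K$-convex if $W-K|y|^2/2$ is convex. In the proofs $|A|=\|A\|_{HS}$, and $B_R$ is the open ball of radius $R$ about the origin.

Call the pair $(V,W)$ \emph{regular} if both functions are finite and smooth, $D^2V$ is bounded above, and $D^2W\ge c\cdot\Id$ outside a compact set for some $c>0$.

\begin{lemma}\label{reg}
For a regular pair, $T$ is a smooth diffeomorphism of $\R^d$ and $D^2\Phi$ is bounded.
\end{lemma}

\begin{proof}
The first assertion holds for any two smooth positive densities on $\R^d$ \cite{CF}. Take a radial $h\in C_c^\infty$ with $h'\le0$, $h''\le c/2$, and $h'(r)=-Nr$ on a large ball, where $N$ is large. Then $W-h$ is uniformly convex. The map $T$ sends $e^{-V+h(T)}dx$ onto $e^{-W+h}dy$, and $h(T)\in C_c^\infty$. It remains to apply Caffarelli's theorem (\cite{Caf}, \cite[Section 6]{K}): if the Hessian of the source potential is at most $C_1$ and that of the target potential is at least $C_2>0$, then $D^2\Phi\le\sqrt{C_1/C_2}$.
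\end{proof}

A \emph{linear field} is a vector $H(y,A)\in\R^d$ depending linearly on a symmetric matrix $A$. Put $\dv_0H=\sum_{k,l}A_{kl}\,\partial_{y_l}H_k$. To a field $S(y)$ of symmetric matrices we associate the linear field
$$
Y_k=\sum_{l,i}A_{li}\,\partial_iS_{kl}.
$$
Given $S$ and $H$, fix symmetric matrices $N_k(y)$ and a vector $\xi(y)$ such that
\begin{equation}\label{repr}
(H+Y)_k=\Tr(N_kA)+\bigl((\Tr A)\xi-A\xi\bigr)_k .
\end{equation}
This is always possible, for instance with $\xi=0$. If $0<S<\Id$, define
$$
\F(y,A)=\dv_0H-\tfrac14\bigl\langle(\Id-S)^{-1}(H-Y),H-Y\bigr\rangle-\tfrac14\sum_{k,l}(S^{-1})_{kl}\Tr(N_kAN_lA).
$$

\begin{lemma}\label{basic}
Let $(V,W)$ be regular. Let $S$ be Lipschitz, $0<S<\Id$, and let $S$ be a constant multiple of $\Id$ outside a compact set. Let $H$, $N_k$, $\xi$ be bounded and compactly supported in $y$, and let the coefficients of $H$ belong to $W^{1,1}$. Then, with $y=T(x)$ and $A=D^2\Phi(x)$,
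$$
\I_\mu\ge\int\bigl[\Tr(SA\,D^2W A)+\F(y,A)\bigr]\,d\mu .
$$
\end{lemma}

\begin{proof}
Put $f=-\nabla V$, $A_k=\partial_{x_k}A$ and $Q_{kl}=\Tr(A^{-1}A_kA^{-1}A_l)$. Two differentiations of $\log\det A=W(T)-V$ give
$$
\Tr(A^{-1}D^2\Phi_{kl})-\langle\nabla W,\nabla\Phi_{kl}\rangle=\partial_lf_k+Q_{kl}+(A\,D^2WA)_{kl}.
$$
The left-hand side is the divergence with respect to $\nu$ of $\nabla\Phi_{kl}\circ T^{-1}$. Suppose first that $S$ is any compactly supported Lipschitz field. Multiply by $S_{kl}(T)$, sum, and integrate by parts, in $y$ on the left and in $x$ in the term $\partial_lf_k$. We obtain
\begin{equation}\label{id1}
\int\Bigl[\Tr(SQ)+\Tr(SA\,D^2WA)-\langle Sf,f\rangle-\langle f,Y\rangle+\sum_kY_k(y,A_k)\Bigr]d\mu=0 .
\end{equation}
The divergence theorem for $\rho(x)H(T(x),A(x))$ gives
\begin{equation}\label{id2}
\int\Bigl[\langle f,H\rangle+\dv_0H+\sum_kH_k(y,A_k)\Bigr]d\mu=0 .
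\end{equation}
Add these identities for $S=\psi(y/j)\Id$ and $H=-Y$, where $\psi$ is a radially decreasing cutoff function, and let $j\to\infty$. Since $A$ is bounded, $Q\ge0$ and $D^2W$ is bounded below, we get \eqref{id1} for $S=\Id$, which is the identity of \cite{K}. Hence \eqref{id1} holds for the field $S$ of the lemma.

Now add \eqref{id1} and \eqref{id2} to $\I_\mu=\int|f|^2d\mu$. The term with $\xi$ in \eqref{repr} produces no third derivatives, because $\sum_k\partial_k(\delta_{kl}\Delta\Phi-\Phi_{kl})=0$. Therefore $\I_\mu$ is the integral of
$$
\langle(\Id-S)f,f\rangle+\langle f,H-Y\rangle+\Tr(SQ)+\sum_k\Tr(N_kA_k)+\dv_0H+\Tr(SA\,D^2WA).
$$
Complete the squares in $f$ and in the matrices $A^{-1/2}A_kA^{-1/2}$.
\end{proof}

The limit passage below is essentially that of \cite[Section 3]{K}.

\begin{lemma}\label{limit}
Let $\mu_j$ be the convolution of $\mu$ with the centered Gaussian measure of covariance $j^{-1}\Id$. Let $\nu_j\to\nu$ weakly, with convergence of the second moments, and suppose that the corresponding pairs of potentials are regular. If $\int|D^2\Phi_j|^2d\mu_j\le C\I_{\mu_j}$ for large $j$, then $\int|D^2\Phi|^2d\mu\le C\I_\mu$. The same holds for $\Delta\Phi$ in place of $D^2\Phi$.
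\end{lemma}

\begin{proof}
The densities $\rho_j$ are smooth and positive, $-D^2\log\rho_j\le j\cdot\Id$, and $\I_{\mu_j}\le\I_\mu$. Since $\rho_j\to\rho$ in $L^1$, it follows that $\sqrt{\rho_j}\to\sqrt\rho$ strongly in $W^{1,2}(\R^d)$.

By stability and uniqueness of optimal plans \cite[Theorem 5.20]{Vill}, the plans converge weakly. As $\mu_j\to\mu$ in variation, $T_j\to T$ in $\mu$-measure. The $L^2$-norms of $T_j\sqrt{\rho_j}$ converge to that of $T\sqrt\rho$, so $T_j\sqrt{\rho_j}\to T\sqrt\rho$ in $L^2(\R^d)$.

In both cases $D^2\Phi_j\sqrt{\rho_j}$ is bounded in $L^2$, because $|D^2\Phi_j|\le\Delta\Phi_j$. Let $Z$ be a weak limit point. Passing to the limit in \eqref{sob} shows that $D^2\Phi=Z/\sqrt\rho$ $\mu$-a.e. The bounds follow by weak lower semicontinuity.
\end{proof}

Every $K$-convex $W$ is a pointwise limit of smooth $K$-convex functions $\widetilde W_j$ with a common minorant of the form $K|y|^2/2+{}$affine. To see this, mollify the Moreau envelopes of $W-K|y|^2/2$.

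\begin{proposition}\label{crit}
Let $W$ be $K$-convex, $K\ge0$, and let the support of $\nu$ be a compact subset of $B_R$. Let $S,H,N_k,\xi$ be locally bounded on $B_R$, with $0<S<\Id$. Assume that $S$ is locally Lipschitz, and that $H$ is in $W^{1,1}_{loc}$ and locally Lipschitz away from $0$. Let $\mathcal Q(A)$ be $\lambda|A|^2$ with $\lambda>0$, or $(\Tr A)^2$. If
$$
\F(y,A)+K\Tr(SA^2)\ge\mathcal Q(A)
$$
for almost all $y\in B_R$ and all $A\ge0$, then $\int\mathcal Q(D^2\Phi)\,d\mu\le\I_\mu$.
\end{proposition}

\begin{proof}
Take $R_0<R_1<R$ with $\nu(B_{R_0})=1$. Multiply $H$ and $S-\frac12\Id$ by a cutoff function which equals $1$ near $\overline{B_{R_1}}$ and is supported in $B_R$. Outside $B_{R_1}$ we then have $S\ge c_0\Id$ and, for a suitable choice in \eqref{repr}, $\F\ge-C_0|A|^2$ with constants $c_0,C_0>0$.

Let $U$ be smooth and convex, with $U=0$ on $B_{R_0}$ and $D^2U\ge\Id$ outside $B_{R_1}$. Put $W_j=\widetilde W_j+jU+\mathrm{const}$. The measures $\nu_j=e^{-W_j}dy$ converge as required in Lemma \ref{limit}, by dominated convergence. For large $j$ the integrand in Lemma \ref{basic} is at least $\mathcal Q(A)$ everywhere, since $D^2W_j\ge j\cdot\Id$ outside $B_{R_1}$. Apply Lemma \ref{limit}.
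\end{proof}

We shall use radial fields. Put $r=|y|$, $n=y/r$, $P=\Id-nn^T$, and
$$
a=\langle An,n\rangle,\qquad v=PAn,\qquad B=PAP,\qquad s=\Tr B .
$$
Then $|A|^2=a^2+2|v|^2+|B|^2$, and $A\ge0$ implies $|v|^2\le as$ and $|B|\le s$. Using $Dn=P/r$, one finds for functions $\alpha_i(r)$
\begin{multline}\label{div}
\dv_0\bigl[(\alpha_1a+\alpha_2s)n+\alpha_3v\bigr]=\alpha_1'a^2+\alpha_2'as+\alpha_3'|v|^2\\
+\frac1r\bigl[\alpha_2s^2+\alpha_3|B|^2+(\alpha_1-\alpha_3)as+(2\alpha_1-2\alpha_2-\alpha_3)|v|^2\bigr].
\end{multline}
If $\Id-S=z(r)\,nn^T+\zeta(r)P$ and $\eta=z-\zeta$, then
\begin{equation}\label{Y}
Y=-\Bigl(z'a+\frac\eta r\,s\Bigr)n-\Bigl(\zeta'+\frac\eta r\Bigr)v .
\end{equation}
Finally, for the symmetric product $N=x\odot e=\frac12(xe^T+ex^T)$,
\begin{equation}\label{sym}
\Tr(NA)=\langle Ax,e\rangle,\qquad 2\Tr(NANA)=\langle Ax,e\rangle^2+\langle Ax,x\rangle\langle Ae,e\rangle .
\end{equation}

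\section{Main result}

\begin{theorem}\label{thm1}
Let $W$ be $K$-convex, $K\ge0$, and let $\nu$ be supported in a closed ball of radius $R$. Then for every $\mu$ with $\I_\mu<\infty$
$$
\I_\mu\ge\lambda(K,R)\int\|D^2\Phi\|_{HS}^2\,d\mu .
$$
\end{theorem}

\begin{proof}
Since $\lambda=\lambda(K,R)$ is continuous in $R$, we may assume that the support of $\nu$ is a compact subset of $B_R$. We construct the fields required in Proposition \ref{crit}.

{\bf Step 1} (the one-dimensional model). The derivative $\sigma$ of the Neumann eigenfunction can be taken even and positive on $(-R,R)$. It satisfies
$$
\sigma''=Kr\sigma'-\eps\sigma,\qquad\sigma(\pm R)=0,\qquad\eps=\lambda-K>0 .
$$
Thus $\sigma$ is decreasing and concave on $[0,R]$. After a dilation of $\nu$ we may assume that $\lambda+\eps=1$. Then $K=1-2\eps$ and $\kappa:=\lambda\eps\le1/4$. On $[0,R)$ put
$$
p=-\sigma'/\sigma,\qquad F=p+Kr,\qquad\beta=p-\eps r=F-\lambda r .
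$$
Then $\beta(0)=0$ and
\begin{equation}\label{ric}
\beta'=Fp=\beta^2+r\beta+\kappa r^2 .
\end{equation}
Set $E(r)=\kappa\sqrt{\pi/2}\,e^{r^2/2}$ and $\chi(r)=\sqrt{2/\pi}\int_0^rt^2e^{-t^2/2}dt$. Dropping $\beta^2$ in \eqref{ric} gives
\begin{equation}\label{low}
\beta\ge\chi E=\kappa\Bigl(\frac{r^3}3+\frac{r^5}{15}+\frac{r^7}{105}+\frac{r^9}{945}+\cdots\Bigr).
\end{equation}
Let $J=\sigma^2e^{-Kr^2/2}$, so that $J'=-(2\beta+r)J$, and define
$$
u=\frac KJ\int_r^RtJ(t)\,dt,\qquad z=\frac{1-u}2,\qquad w=\frac{1+u}2 .
$$
Then $u'=(2\beta+r)u-Kr$ and
\begin{equation}\label{zode}
z'=zF-wp=r(z-\eps)-u\beta .
\end{equation}
We claim that
\begin{equation}\label{bounds}
0\le u\le\frac{Kr}{3\beta+r},\qquad u\beta\le E,\qquad z-\eps\ge\frac K2\,\beta\,(R-r).
\end{equation}

For $r^2<3/2$ the function $3\kappa r^3/(3-2r^2)$ is a supersolution of \eqref{ric}. Hence $(3-2r^2)\beta\le3\kappa r^3$ on $[0,R)$, which by \eqref{ric} means that $3(\beta/r)'\ge\beta(3\beta/r+1)$. So $\bar u=Kr/(3\beta+r)$ satisfies
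$$
\bar u'\le-\beta\bar u=(2\beta+r)\bar u-Kr,\qquad\text{that is,}\qquad(\bar uJ)'\le-KrJ .
$$
Integration over $(r,R)$ proves the first bound. It implies $u'\le-\beta u$ and $u<1$. Thus $(u\beta e^{-r^2/2})'\le\kappa r^2e^{-r^2/2}$, which gives the second bound.

Finally, $(z-\eps)J=K\int_r^R\beta J\,dt$. The function $\beta J/\sigma$ increases, since its logarithmic derivative is $F(p/\beta-1)$. By concavity, $\int_r^R\sigma\,dt\ge\sigma(r)(R-r)/2$. This proves the third bound. In particular, $\eps\le z\le1/2$.

{\bf Step 2} (the fields). Let $\zeta$ be locally Lipschitz on $[0,R)$, with $\eps\le\zeta\le z$ and $\zeta=z$ near $0$. Put $\omega=1-\zeta$ and $\eta=z-\zeta$, and define $\Gamma$ by
\begin{equation}\label{Gam}
\zeta'+\frac\eta r=r(\zeta-\eps)-2\Gamma=r(\zeta\lambda-\omega\eps)-2\Gamma .
\end{equation}
Take
$$
S=w\,nn^T+\omega P,\qquad H=\Bigl((zF+wp)a+\frac\eta r\,s\Bigr)n+r(\zeta\lambda+\omega\eps)v .
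$$
Both are locally Lipschitz on $B_R$. By \eqref{Y} and \eqref{zode},
$$
H-Y=2\Bigl(zFa+\frac\eta r\,s\Bigr)n+2(\zeta\lambda r-\Gamma)v,\qquad H+Y=2wp\,a\,n+2(\omega\eps r+\Gamma)v .
$$
In \eqref{repr} choose $\xi=0$ and $N_k=2\,n\odot\bigl(wp\,n_kn+(\omega\eps r+\Gamma)Pe_k\bigr)$. By \eqref{sym},
$$
\F=\dv_0H-\frac{(zFa+\eta s/r)^2}z-\frac{(\zeta\lambda r-\Gamma)^2}\zeta|v|^2-wp^2a^2-\frac{(\omega\eps r+\Gamma)^2}{2\omega}\bigl(as+|v|^2\bigr).
$$
We now use \eqref{div}, the formula $\Tr(SA^2)=wa^2+(w+\omega)|v|^2+\omega|B|^2$, and the relations
\begin{gather*}
zF+wp=\beta+r(\lambda-Kw),\qquad\zeta\lambda+\omega\eps=\lambda-K\omega,\\
Krz'=zF^2+wp^2-Fp,\qquad r(\eta/r)'=zF-wp-r(\zeta\lambda-\omega\eps)+2\Gamma .
\end{gather*}
In $\F+K\Tr(SA^2)-\lambda|A|^2$ the terms with $a^2$ and $|B|^2$ cancel, and we obtain
\begin{equation}\label{form}
\F+K\Tr(SA^2)-\lambda|A|^2=\frac{\eta\zeta}{zr^2}\,s^2+c_1\bigl(as-|v|^2\bigr)+c_2|v|^2,
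\end{equation}
where
$$
c_1=\frac{2(\zeta\beta+\Gamma)}r-\frac{(\omega\eps r+\Gamma)^2}{2\omega},\qquad
c_2=\frac{2(\beta+\zeta\beta+\Gamma)}r-\kappa r^2-\frac{2\eta}{r^2}-\frac{\Gamma^2}{\zeta\omega}.
$$
Write $c=\kappa r^3$ and $G=r\Gamma^2/(\zeta\omega)$. Since $\zeta\ge\eps$, we have $\omega\eps^2r^3\le\zeta c$. Therefore \eqref{form} is non-negative for all $A\ge0$ as soon as
\begin{equation}\label{cond}
c+G+\frac{2\eta}r\le2(1+\zeta)\beta+2\Gamma,\qquad\bigl(\sqrt c+\sqrt G\bigr)^2\le4\beta+\frac{4\Gamma}\zeta .
\end{equation}
It remains to find $\zeta$ for which \eqref{cond} holds almost everywhere.

{\bf Step 3} ($R\le4$). Almost everywhere on the set $\{\zeta=z\}$ we have $\Gamma=u\beta/2$ and $G=ru^2\beta^2/(1-u^2)$. Since $(\sqrt c+\sqrt G)^2\le\frac43c+4G$, conditions \eqref{cond} follow on this set from
\begin{equation}\label{scal}
c+G\le3\beta,\qquad(1-u)\Bigl(\frac c3+G\Bigr)\le\beta .
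\end{equation}
We show that \eqref{scal} holds for $r\le4$, whatever the value of $R$. For $0\le x\le16$,
$$
(17-x)\Bigl(1+\frac x5+\frac{x^2}{35}+\frac{x^3}{315}\Bigr)-17=\frac{x\,(756+90x+8x^2-x^3)}{315}\ge0 .
$$
So \eqref{low} gives $c\le3\beta(1-r^2/17)$ for $r\le4$, and $c\le3\beta/17$ for $r\ge4$. By \eqref{bounds}, $3u\beta\le r(1-u)$. Hence
$$
G\le\frac{r^2\beta}3\,\frac u{1+u}\le\frac{r^2\beta}6,\qquad(1-u)G\le\frac{3-2\sqrt2}3\,r^2\beta\le\frac{r^2\beta}{17}.
$$
This proves \eqref{scal} for $r\le4$. If $R\le4$, which includes the case $K=0$, we take $\zeta=z$ and the proof is finished.

{\bf Step 4} ($R>4$). Since $\sigma$ has a simple zero at $R$, we have $u\beta\to KR/3$ as $r\to R$. Next, \eqref{ric} implies $(e^{r^2/2}/\beta)'\le-e^{r^2/2}$, so
$$
\frac{e^{(R-1)^2/2}}{\beta(R-1)}\ge\int_{R-1}^Re^{t^2/2}dt\ge\frac{1-e^{-7/2}}R\,e^{R^2/2}.
$$
Together with \eqref{low}, \eqref{bounds} and $\chi(3)>0.97$, this gives
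\begin{equation}\label{ER}
KR/3\le E(R)\le1.07R .
\end{equation}
In particular, $\eps\le2\kappa\le2.14Re^{-R^2/2}<0.003$ and $K>0.99$.

Put $g=(z-\eps)/E$. By \eqref{zode} and \eqref{bounds}, $-1\le g'\le0$. Let
$$
b=g(R)=\frac K{2E(R)}\le\frac3{2R},\qquad\ell=R-r,\qquad\delta=\frac{\ell+b}r .
$$
Then $b\le g\le r\delta$. We define
$$
\zeta=\eps+E\cdot\min(g,\,r\delta^2),\qquad\mathcal U=\{r:\ r\delta^2<g\}.
$$
Outside $\mathcal U$ we have $\zeta=z$. On $\mathcal U$ we have $\delta<1$, hence $r>R/(1+\delta)>R/2$.

\emph{Points outside $\mathcal U$.} By Step 3 we may assume that $r>4$. By \eqref{low} and \eqref{bounds}, $g\ge\frac K2\chi(4)\ell\ge0.49\,\ell$, and so $g\ge0.32(\ell+b)$. If $\ell<r/5$, then $\delta<\frac15+\frac3{32}<0.32$, which would mean that $r\in\mathcal U$. Thus $\ell\ge r/5$. Now \eqref{bounds} gives $1-u\ge K\beta r/5$, whence
$$
G\le\frac{5.1\,u^2}{1+u}\,\beta\le2.6\,\beta,\qquad(1-u)G\le5.1\cdot\frac4{27}\,\beta\le0.8\,\beta .
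$$
Since $c\le3\beta/17$, we obtain \eqref{scal}.

\emph{Points of $\mathcal U$.} We first check that $\omega\ge3/4$. With $t=R\ell$ we have $R^2-r^2\ge3t/2$. By \eqref{ER} and the definition of $b$,
$$
\zeta-\eps=\frac{e^{-(R^2-r^2)/2}}r\Bigl(E(R)\ell^2+K\ell+\frac{Kb}2\Bigr)\le\frac2{R^2}\Bigl(1.07\,t^2+t+\frac34\Bigr)e^{-3t/4}.
$$
Here $t^2e^{-3t/4}\le0.97$ and $(t+\frac34)e^{-3t/4}\le0.87$. Hence $\zeta-\eps<0.24$ and $\zeta<1/4$.

Let $\theta=\eta/(rE)\in[0,\delta-\delta^2]$. Since $(r\delta^2)'=-2\delta-\delta^2$, formula \eqref{Gam} gives $2\Gamma=E(2\delta+\delta^2-\theta)\ge0$. As $\zeta\ge Er\delta^2$, we get
$$
\frac1E\Bigl(G+\frac{2\eta}r-2\Gamma\Bigr)\le\frac13\Bigl(2+\delta-\frac\theta\delta\Bigr)^2+3\theta-2\delta-\delta^2 .
$$
The right-hand side is convex in $\theta$. Evaluating it at the two endpoints, we bound it by the decreasing function
$$
\Theta(\delta)=\tfrac13(1-\delta)\max(4+2\delta,\,1+8\delta).
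$$
On the other hand, by \eqref{low},
$$
\frac{2\beta-c}E\ge\Psi(r):=\sqrt{2/\pi}\int_0^rt^2(t^2-1)e^{-t^2/2}dt,
$$
and $\Psi$ increases for $r\ge1$. Recall that $r>4/(1+\delta)$. The inequality $\Theta(\delta)\le\Psi(r)$ follows from this table:
$$
\begin{array}{c|c|c}
\text{range of }\delta&\text{upper bound for }\Theta&\text{lower bound for }\Psi\\ \hline
{[0,1/2]}&\Theta(0)=4/3&\Psi(8/3)>1.4\\
{[1/2,3/4]}&\Theta(1/2)=5/6&\Psi(16/7)>0.9\\
{[3/4,1]}&\Theta(3/4)=7/12&\Psi(2)>0.6
\end{array}
$$
Consequently $c+G+2\eta/r\le2\beta+2\Gamma$ on $\mathcal U$. This implies both inequalities in \eqref{cond}, because $(\sqrt c+\sqrt G)^2\le2(c+G)$ and $\Gamma\ge0$. Proposition \ref{crit} completes the proof.
\end{proof}

\section{Trace norm estimates}

\begin{theorem}\label{thm2}
Let $\nu$ be log-concave and supported in a closed ball of radius $R$. Then for every $\mu$ with $\I_\mu<\infty$
$$
\int(\Delta\Phi)^2\,d\mu\le R^2\,\I_\mu .
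$$
\end{theorem}

\begin{proof}
For $d=1$ this follows from Theorem \ref{thm1}, since $4/\pi^2<1$. Let $d\ge2$. We may assume that $R=1$ and that the support is a compact subset of $B_1$. Put
$$
\zeta=r^2+\tfrac12(1-r)^2,\qquad p=\cot(1-r),\qquad q=2r-1,
$$
$$
\Id-S=\tfrac12nn^T+\zeta P,\qquad H=\bigl(pa+\tfrac32rs\bigr)n+\tfrac12rv .
$$
The field $S$ is Lipschitz and $0<S<\Id$ on $B_1$. Near $0$ the coefficients of $H$ are bounded and their gradients are $O(1/r)$, so they belong to $W^{1,1}_{loc}$. By \eqref{Y},
$$
H-Y=(pa+s)n+2rv,\qquad H+Y=(pa+qs)n+(\Tr A)y-Ay .
$$
Thus we take $\xi=y$ and $N_k=n_k(p\,nn^T+qP)$. By \eqref{div},
\begin{align*}
\F={}&p'a^2+\Bigl(\frac pr+1\Bigr)as+\Bigl(\frac{2p}r-3\Bigr)|v|^2+\frac32s^2+\frac12|B|^2\\
&-\frac12(pa+s)^2-\frac{r^2}\zeta|v|^2-\frac12\bigl(p^2a^2+2pq|v|^2+q^2|B|^2\bigr).
\end{align*}
Since $p'=1+p^2$, the difference $\F-(\Tr A)^2$ equals
$$
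\frac{1-q^2}2|B|^2+\Bigl(\frac{p(1-r)}r-1\Bigr)\bigl(as-|v|^2\bigr)+\Bigl(\frac{p(3-2r^2)}r-4-\frac{r^2}\zeta\Bigr)|v|^2 .
$$
The first coefficient is non-negative. With $t=1-r$ we have $pt\ge1-t^2/2\ge r$, so the second one is non-negative too. For the third, note that $r^2\le\zeta$ and
$$
\bigl(1-\tfrac12t^2\bigr)(3-2r^2)-5tr=r+t^2\bigl(\tfrac32+r^2\bigr)>0 .
$$
Apply Proposition \ref{crit} with $K=0$.
\end{proof}

\section{Non-convex potentials}

The weight $e^{-h}$ in the next proof is suggested by the Holley--Stroock perturbation argument \cite{HS}. The error it creates involves only the $2\times2$ minors of $D^2\Phi$. Their sum is a divergence, and so this error is of lower order.

\begin{theorem}\label{thm3}
Let $W=W_0+h$, where $W_0$ is $K$-convex, $K>0$, and $h$ is an $L$-Lipschitz function vanishing outside $B_R$. Put
$$
C(K)=\Bigl(\frac{2+LR}{2\sqrt K}+\frac{L^2R}{4K}\Bigr)^2 .
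$$
Then \eqref{best} holds with the constant $C(Ke^{-\osc h})$. If $h$ is a non-increasing function of $|y|$, it holds with the constant $e^{\osc h}C(K)$.
\end{theorem}

For $h=0$ we recover \eqref{kol}.

\begin{proof}
Replace $W_0$ by the smooth approximations described after Lemma \ref{limit}. Mollify $h$ with a radially decreasing kernel; this preserves the assumptions, up to an arbitrarily small increase of $R$. By Lemma \ref{limit} it suffices to consider regular pairs with $h\in C_c^\infty(B_R)$.

{\bf Step 1.} Let $w=e^{\min h-h}$ and $0<\theta<1$. Apply Lemma \ref{basic} with
$$
S=\theta w\,\Id,\qquad H=Y=\theta A\nabla w,\qquad N_k=2\theta\,\nabla w\odot e_k,\qquad\xi=0 .
$$
Since $D^2w=w(\nabla h\,\nabla h^T-D^2h)$, the terms with $D^2h$ cancel. Using \eqref{sym} and letting $\theta\to1$, we get
$$
\I_\mu\ge\int w\Bigl[\Tr(A\,D^2W_0A)-\tfrac12\bigl\langle\bigl((\Tr A)A-A^2\bigr)\nabla h,\nabla h\bigr\rangle\Bigr]d\mu .
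$$
The eigenvalues of $(\Tr A)A-A^2$ do not exceed $\frac12((\Tr A)^2-|A|^2)$. Hence
\begin{equation}\label{pert}
K\int w|A|^2d\mu\le\I_\mu+\frac{L^2}4\int_{\{r<R\}}w\bigl((\Tr A)^2-|A|^2\bigr)d\mu .
\end{equation}

{\bf Step 2.} Let $\varpi(r)\in(0,1]$ be smooth, non-decreasing and constant for $r\ge R$, and let $\tau=\min(1,R^2/r^2)$. Put
$$
\mathcal E=\int\varpi|A|^2d\mu,\qquad\mathcal S=\int\varpi\Bigl[2\bigl(as-|v|^2\bigr)\mathbf 1_{\{r<R\}}+\tau\bigl(s^2-|B|^2\bigr)\Bigr]d\mu .
$$
Both terms in the brackets are non-negative, and for $r<R$ their sum is $(\Tr A)^2-|A|^2$.

Take $\gamma=r\varpi\tau$ and $H=\gamma(sn-v)=\gamma((\Tr A)n-An)$. This field produces no third derivatives in \eqref{id2}. It is bounded and Lipschitz, so \eqref{id2} extends to it by a cutoff. By \eqref{div},
$$
\dv_0H=\Bigl(\gamma'+\frac\gamma r\Bigr)\bigl(as-|v|^2\bigr)+\frac\gamma r\bigl(s^2-|B|^2\bigr),
$$
where $\gamma'+\gamma/r\ge2\varpi\mathbf 1_{\{r<R\}}$. Since $\gamma^2\le R^2\varpi\tau$, we obtain
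$$
\mathcal S\le\int\langle\nabla V,H\rangle\,d\mu\le R\,\I_\mu^{1/2}\Bigl(\int\varpi\tau\bigl(s^2+|v|^2\bigr)d\mu\Bigr)^{1/2}\le R\,\I_\mu^{1/2}(\mathcal S+\mathcal E)^{1/2}.
$$
All these quantities are finite by Lemma \ref{reg}. Therefore $\mathcal S\le R^2\I_\mu+R\sqrt{\I_\mu\mathcal E}$.

{\bf Step 3.} In general, take $\varpi=1$ and $K_1=Ke^{-\osc h}$. In the radially monotone case, take $\varpi=w$ and $K_1=K$. In both cases \eqref{pert} gives
$$
K_1\mathcal E\le\Bigl(1+\frac{L^2R^2}4\Bigr)\I_\mu+\frac{L^2R}4\sqrt{\I_\mu\mathcal E}.
$$
Solving this quadratic inequality, we find $\mathcal E\le C(K_1)\I_\mu$. Since $w\ge e^{-\osc h}$, both assertions follow.
\end{proof}

\begin{corollary}\label{cor}
Inequality \eqref{best} holds in each of the following cases.
\begin{itemize}
\item[1)] $\nu$ has a positive Lipschitz density on a convex body.
\item[2)] $W\in C^2(\R^d)$, $D^2W\ge-K_1\Id$ everywhere, and $D^2W\ge K_2\Id$ outside $B_R$, where $K_2>0$. The constant depends only on $K_1$, $K_2$ and $R$.
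\item[3)] $W$ is $K$-convex with $K<0$, and $\nu$ is supported in $\overline{B_R}$. One can take
$$
C=6R^2(1+|K|R^2)^4e^{|K|R^2/2}.
$$
\end{itemize}
\end{corollary}

\begin{proof}
In 1), extend $W-|y|^2/2$ from the body to a compactly supported Lipschitz function $h$. In 2), use the radial function $h$ from the proof of Lemma \ref{reg}. In 3), take $h=\frac12(|K|+R^{-2})(R^2-|y|^2)_+$. Then $W_0$ is $R^{-2}$-convex and $LR=2\osc h=1+|K|R^2$, so the second assertion of Theorem \ref{thm3} applies.
\end{proof}

\section{Sharpness}

The lower bounds use the degeneration of optimal mappings into triangular ones, as in \cite{CGS}. Let $\mu_0=\rho_0\,dt$ be a probability measure on $\R$ with finite second moment, where $\rho_0$ is smooth and positive and $\rho_0'/\rho_0$ is bounded.

\begin{proposition}\label{needle}
Suppose that $\nu$ satisfies \eqref{best}, and fix a direction. For almost every line in this direction, with respect to the projection of $\nu$, the increasing map $\phi$ from $\mu_0$ to the conditional measure of $\nu$ on the line is locally absolutely continuous and satisfies
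$$
\int(\phi')^2d\mu_0\le C\,\I_{\mu_0}.
$$
\end{proposition}

\begin{proof}
We may assume that $d\ge2$. Write $x=(t,x')$ and $y=(y_1,y')$, with the first axis in the given direction. Let $\gamma$ be the standard Gaussian measure on $\R^{d-1}$. Let $\vartheta(x')>0$ be smooth and constant outside a compact set, and put
$$
\mu=\vartheta(x')\rho_0(\vartheta(x')t)\,dt\,\gamma(dx').
$$
Let $\mu_\eps$ be the image of $\mu$ under $(t,x')\mapsto(t,x'/\eps)$, and let $T_\eps$ be its optimal transportation onto $\nu$. As $\eps\to0$, we have $\I_{\mu_\eps}\to\I_{\mu_0}\int\vartheta^2d\gamma$.

The map $T_\eps(t,x'/\eps)$ maximizes the mean of $\langle x',y'\rangle+\eps ty_1$ among the couplings of $\mu$ and $\nu$. Every limit coupling therefore maximizes the mean of $\langle x',y'\rangle$, and among such couplings it maximizes the mean of $ty_1$. So $y'=T_0(x')$, where $T_0$ is the optimal transportation of $\gamma$ onto the projection of $\nu$. Since $T_0$ is a.e. invertible, also $y_1=\phi_{x'}(\vartheta(x')t)$, where $\phi_{x'}$ is the increasing map for the line over $T_0(x')$.

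The limit coupling is given by a map and the marginals are fixed, so the maps converge in $L^2(\mu)$. Apply \eqref{best} to $\mu_\eps$, keeping only the $t$-derivative of the first component. By weak lower semicontinuity and Fubini's theorem, almost every $\phi_{x'}$ is locally absolutely continuous and
$$
\int\vartheta^2\Bigl(\int(\phi_{x'}')^2d\mu_0\Bigr)d\gamma\le C\,\I_{\mu_0}\int\vartheta^2d\gamma .
$$
Since $\vartheta$ is arbitrary, the claim follows.
\end{proof}

\begin{theorem}\label{thm4}
Let $\Omega=-\Omega$ be a convex body in $\R^d$, $R=\max_\Omega|y|$, and $K\in\R$. Let $\nu$ have density proportional to $e^{-K|y|^2/2}$ on $\Omega$. Then the best constant in \eqref{best} is at least $1/\lambda(K,R)$. If $K\ge0$, it equals $1/\lambda(K,R)$.
\end{theorem}

\begin{proof}
Let $m$ be the probability density proportional to $e^{-Kt^2/2}$ on $(-R,R)$. Let $\varphi$ be the increasing Neumann eigenfunction and $\sigma=\varphi'$, so that $(\sigma m)'=-\lambda\varphi m$. The solution of $\phi'=\sigma(\phi)$, $\phi(0)=0$, maps $\R$ onto $(-R,R)$. It sends the density $\rho_0=(\sigma m)\circ\phi$ onto $m$. This density has exponential tails, and $\rho_0'/\rho_0=-\lambda\varphi(\phi)$ is bounded. Moreover,
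$$
\I_{\mu_0}=\lambda^2\int\varphi^2m\,dt=\lambda\int\sigma^2m\,dt=\lambda\int(\phi')^2d\mu_0 .
$$
Apply Proposition \ref{needle} to the lines parallel to a chord of length $2R$ through the origin. As the lines approach this chord, their increasing maps converge pointwise to $\phi$. By lower semicontinuity, $\int(\phi')^2d\mu_0\le C\I_{\mu_0}$, that is, $C\ge1/\lambda$. For $K\ge0$ the opposite inequality is Theorem \ref{thm1}.
\end{proof}

\begin{remark}
For $K<0$ and $0<\eps<1/2$, the test function $\max(-1,\min(1,t/(\eps R)))$ gives $1/\lambda(K,R)\ge c_\eps R^2e^{(1-2\eps)|K|R^2/2}$ with $c_\eps>0$. So the exponential rate in Corollary \ref{cor}, 3) is optimal.
\end{remark}

\begin{remark}
The constant in \eqref{trace} is the best one that is independent of $d$. Let $\mu$ be the standard Gaussian measure and let $\nu$ be uniform on $B_1$. Then $\I_\mu=d$, the map $T$ is radial, and $|T|$ increases with $|x|$. Hence
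$$
\int\Delta\Phi\,d\mu=\int|x|\,|T|\,d\mu\ge\int|x|\,d\mu\int|y|\,d\nu\ge\sqrt{d-1}\,\frac d{d+1}.
$$
Thus $\int(\Delta\Phi)^2d\mu/\I_\mu\to1$ as $d\to\infty$.
\end{remark}

\begin{remark}
Inequality \eqref{best} fails for the log-concave density $e^{-y_1-y_2}$ on the positive quadrant. Indeed, its conditional measures on the lines $y_1+y_2=\mathrm{const}$ are uniform on arbitrarily long segments. In particular, the best constant is not controlled by the Poincar\'e constant of $\nu$. A similar obstruction to the stability of potentials appears in \cite{LM}.

The inequality also fails when the support of $\nu$ is non-convex and is the closure of an open set on which the density is positive. In that case the conditional measures on an open set of parallel lines have a gap, and $\phi$ has a jump. So convexity cannot be omitted in Corollary \ref{cor}, 1).
\end{remark}

\end{document}
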